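\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
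\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Fourier criterion for Gibbs-non-Gibbs transitions\\ of Brownian particles in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We let the points of a Gibbs point process in $\R^d$, with a repulsive finite-range pair potential $\phi$, move as independent Brownian motions. We show that the Gibbsianness of the law at time $t$ is governed by the sign of the Fourier transform $\hat\phi$.

If $1-e^{-\beta\phi}$ is positive definite, the process is Gibbs at all times and all activities. At high temperature this covers every potential whose Fourier transform is positive and decays like a power. If $d\ge2$, $\phi$ is radial and $C^3$, and $\hat\phi$ takes a negative value, then Gibbsianness is lost immediately, at every temperature and every activity.

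The bad configurations are built from a shock of a Hamilton-Jacobi equation on the space of measures. The mean-field mechanism of competing histories thus produces non-Gibbsianness in a short-range system, with no mean-field or Kac limit.
\end{abstract}

\section{Introduction}

A Gibbs measure that evolves under a stochastic dynamics can cease to be Gibbs, as van Enter, Fern\'andez, den Hollander and Redig discovered \cite{EFHR02}. The explanation they proposed in \cite{EFHR10} is a competition between histories: a system conditioned on an unlikely state at time $t$ may have two equally cheap ways to get there. Kraaij, Redig and van Zuijlen \cite{KRZ} developed this idea for mean-field models with one order parameter. There the time-evolved rate function solves a Hamilton-Jacobi equation, and they prove that optimal histories are non-unique exactly at its shocks.

One would like this picture to decide Gibbsianness for spatial systems with short-range forces. We consider a basic system of this kind, a classical gas with pair potential $\phi\ge0$ at inverse temperature $\beta$, whose particles start to diffuse freely at time $0$. Lattice results suggest that the gas should stay Gibbs for a short time \cite{LR02,DR05}, and for all times if it is weakly coupled \cite{EFHR02}. We show that both expectations are false, and that the following alternative takes their place.
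\begin{enumerate}
\item If $\hat\phi$ is positive and decays like a power, then at high temperature the gas is Gibbs at all times, however dense it is.
\item If $\phi$ is radial and $C^3$, $d\ge2$, and $\hat\phi$ is negative somewhere, then the gas is non-Gibbs at all small positive times, however hot and dilute it is.
\end{enumerate}

The connection with Hamilton-Jacobi theory is as follows. Give each particle the mass $\beta t$, and condition on a configuration at time $t$ whose mass distribution $m$ is of order one. For small $t$ the mass distribution at time $0$ concentrates on the minimizers, at $\tau=1$, of the Hopf-Lax formula
\begin{equation}\label{eq:HL}
u(\tau,m)=\inf_n\Big\{\frac12\iint\phi(x-x')\,n(\mathrm dx)\,n(\mathrm dx')+\frac1{2\tau}W_2^2(n,m)\Big\},
\end{equation}
where $W_2$ is the Wasserstein distance. So in the continuum the conditioning itself creates a mean-field problem. If $\hat\phi\ge0$, this problem is convex. Otherwise we show that it has a shock, and that the choice of history can be detected from outside. A periodic array of such shocks, suitably coupled, behaves like a lattice gas with two checkerboard phases. This gives (b). For (a) we prove a Poincar\'e inequality for the initial positions whose constant does not depend on the conditioning.

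\smallskip
\textbf{Comparison with earlier work.}
Gibbs-non-Gibbs transitions in the continuum were first studied by Jahnel and K\"ulske \cite{JK17}, for the Widom-Rowlinson model with flipping colours and frozen positions. They find immediate loss, caused by the hard constraint between colours. Immediate loss also occurs in a mean-field model with a rapidly oscillating potential \cite{HRZ15}. Diffusing lattice spins are treated in \cite{DR05,KR06}, and the variational approach is carried out in the Kac limit in \cite{FHM14}. We know of no earlier result of either type (a) or type (b) for particles that move in space.

Several ideas in the proofs come from elsewhere. The sign of $\hat\phi$ is the criterion of \cite{LLWL01} for cluster formation in equilibrium mean-field theory. Kondratiev, Kuna and Ohlerich \cite{KKO13} showed that positive definiteness of $1-e^{-\beta\phi}$ gives a spectral gap for birth-and-death dynamics, and G\"obel et al.\ \cite{GJMPPS26} deduced the absence of equilibrium phase transitions. Our Poincar\'e inequality adapts the underlying Bochner method \cite{BCDP06} to labelled particles with individual reference measures; see \cite{Sc26} for a recent use in spin systems. The three-wave argument in Section \ref{sec:shock} is Landau's argument for first-order freezing \cite{AM78,CP10}. The contour map in Section \ref{sec:proof} is Dobrushin's shift for the hard-core gas \cite{Do68,GK04}.

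\smallskip
\textbf{Overview.}
Section \ref{sec:main} contains the definitions and results. Section \ref{sec:hidden} studies the initial positions given the final ones. Preservation of Gibbsianness is proved in Section \ref{sec:pos}. For the loss, we construct a shock in Section \ref{sec:shock}, couple copies of it in Section \ref{sec:gas}, and return to the particle system in Section \ref{sec:proof}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Gibbs point processes and Brownian dynamics}

\begin{assumption}
Throughout, $\phi:\R^d\to[0,\infty)$ is continuous, even and compactly supported. We normalize its range by $\max\{|x|:x\in\supp\phi\}=1$.
\end{assumption}

We write $\hat\phi(k)=\int e^{-ik\cdot x}\phi(x)\dd x$. The open ball of radius $r$ around $x$ is $B(x,r)$, and $B_r=B(0,r)$. Let $\Omega$ be the space of locally finite counting measures on $\R^d$ with the vague topology, and let $\eta^r$ be the restriction of $\eta\in\Omega$ to $B_r$.

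A function $\lambda\ge0$ is a \emph{Papangelou intensity} of a probability measure $\nu$ on $\Omega$ if
\[
\int\sum_{y\in\eta}f(y,\eta-\delta_y)\,\nu(\mathrm d\eta)=\iint f(y,\eta)\lambda(y,\eta)\dd y\,\nu(\mathrm d\eta)
\]
for all measurable $f\ge0$. It plays the role of the single-site conditional probabilities of a lattice system, and it determines the conditional laws in finite volumes \cite{NZ79}. For $z,\beta>0$ let $\cG(z,\beta)$ be the set of measures with Papangelou intensity $ze^{-\beta\phi*\eta(y)}$. These are the Gibbs point processes at activity $z$ and inverse temperature $\beta$.

Let $\omega_0$ have law $\mu\in\cG(z,\beta)$, and move its points by independent standard Brownian motions. We denote the configuration at time $t$ by $\omega_t$, its law by $\mu_t$, and the heat kernel by $p_t$.

\subsection{Gibbsianness and bad configurations}

For interactions of infinite range one has to restrict the growth of boundary conditions; see the discussion in \cite[Section 2.1]{JK17}. We put
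\[
\Omega_M=\{\eta:\ \eta(B(x,1))\le M\log(e+|x|)\text{ for all }x\}
\]
and call the elements of $\bigcup_M\Omega_M$ \emph{tempered}. If $\nu$ has a Papangelou intensity bounded by $z$, its factorial moment measures are bounded by those of a Poisson process. Hence $\nu(\eta(B)\ge k)\le e^{(e-1)z|B|-k}$. A union bound gives
\begin{equation}\label{eq:temp}
\nu(\eta-\eta^R\in\Omega_{d+1})\to1\qquad(R\to\infty),
\end{equation}
uniformly in such $\nu$. In particular $\nu$-almost every configuration is tempered.

\begin{definition}
Let $\nu$ be carried by the tempered configurations. We call $\nu$ \emph{Gibbs} if it has a Papangelou intensity that is strictly positive and continuous on $\R^d\times\Omega_M$ for every $M$.

A configuration $\eta$ is \emph{bad} for $\nu$ if there are $y$ and $M$, with $\eta\in\Omega_M$, such that no Papangelou intensity of $\nu$, restricted to $\R^d\times\Omega_M$, is continuous at $(y,\eta)$.
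\end{definition}

Every $\mu\in\cG(z,\beta)$ is Gibbs, and a measure with a bad configuration is not.

\subsection{Preservation and immediate loss of Gibbsianness}

\begin{theorem}[Preservation]\label{thm:pos}
Let $d\ge1$ and suppose that $1-e^{-\beta\phi}$ is positive definite. Then $\mu_t$ is Gibbs for all $z>0$, $\mu\in\cG(z,\beta)$ and $t>0$. Its continuous Papangelou intensity satisfies
\[
|\lambda(y,\eta)-\lambda(y,\eta^r)|\le Cz\exp(-r^{1/(d+3)})\qquad(\eta\in\Omega_M,\ r\ge2|y|),
\]
where $C$ depends only on $d,\phi,\beta,t$ and $M$.
\end{theorem}

\begin{theorem}[Immediate loss]\label{thm:neg}
Let $d\ge2$, let $\phi$ be radial and $C^3$, and suppose that $\hat\phi(k)<0$ for some $k$. For every $\beta_1>0$ there is a $t_0>0$ with the following property. For all $\beta\in(0,\beta_1]$ and $t\in(0,t_0]$ there is a configuration $\eta$ that is bad for $\mu_t$, for all $z>0$ and all $\mu\in\cG(z,\beta)$.

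The configuration $\eta$ is periodic in two directions and has no multiple points. It has at most $C/(\beta t)$ points in any unit ball, where $C=C(d,\phi)$.
\end{theorem}

\subsection{The dichotomy at high temperature}

\begin{corollary}\label{cor}
Let $d\ge2$ and let $\phi$ be radial and $C^3$. Suppose that, for some $s$, $|k|^s\hat\phi(k)$ lies between two positive constants for all large $|k|$.
\begin{enumerate}
\item If $\hat\phi>0$ everywhere, there is a $\beta_0>0$ such that $\mu_t$ is Gibbs for all $\beta\le\beta_0$, all $z$ and all $t$.
\item If $\hat\phi<0$ somewhere, then for all $\beta$ and $z$ the measure $\mu_t$ is non-Gibbs for all sufficiently small $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (b) is Theorem \ref{thm:neg}. In (a), $\hat\phi$ is comparable to $(1+|k|)^{-s}$. It is integrable, being the nonnegative transform of a continuous integrable function, so $s>d$. In the convolution $\hat\phi*\hat\phi(k)$ one of the two arguments has length at least $|k|/2$, whence $\hat\phi*\hat\phi\le C\hat\phi$. Thus $0\le\widehat{\phi^j}\le C^{j-1}\hat\phi$. The transform of $1-e^{-\beta\phi}$ is therefore at least $(\beta-\sum_{j\ge2}\beta^jC^{j-1}/j!)\hat\phi$, which is positive for small $\beta$. Apply Theorem \ref{thm:pos}.
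\end{proof}

For example, let $d\in\{2,3\}$ and consider the two bell-shaped potentials
\[
(1-|x|)_+^6\,(35|x|^2+18|x|+3)\qquad\text{and}\qquad(1-|x|^2)_+^4 .
\]
The first is a Wendland function, whose transform is comparable to $(1+|k|)^{-d-5}$ \cite[Chapter 10]{We05}. At high temperature its gas stays Gibbs forever. The transform of the second is a multiple of $|k|^{-4-d/2}J_{4+d/2}(|k|)$, which changes sign. Its gas loses Gibbsianness immediately.

\begin{remark}
Every $\phi$ with $\hat\phi\ge0$ is a uniform limit of potentials whose transform is comparable to some $(1+|k|)^{-s}$. To see this, mollify with a positive definite kernel and add a small multiple of a Wendland function. So, among radial $C^3$ potentials in $d\ge2$, those that preserve Gibbsianness at high temperature form a dense subset of the positive definite ones.
\end{remark}

\begin{remark}
We do not settle the case in which $\phi$ is positive definite but $1-e^{-\beta\phi}$ is not. In the setting of Theorem \ref{thm:neg} we do not decide whether Gibbsianness is recovered at later times. Like the alternating configuration in \cite{EFHR02}, our bad configuration is atypical for $\mu_t$.
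\end{remark}

\section{The conditional law of the initial positions}\label{sec:hidden}

Let $\eta=\sum_{i=1}^N\delta_{y_i}$ be finite and let $\zeta\in\Omega$. We call the $y_i$ \emph{anchors}. Let $\bP_{\eta|\zeta}$ be the law of $(X_1,\dots,X_N)$ with density
\begin{equation}\label{eq:hidden}
\frac1{Z(\eta|\zeta)}\exp\Big(-\beta\sum_{i<j}\phi(X_i-X_j)-\beta\sum_i\phi*\zeta(X_i)\Big)\prod_ip_t(X_i-y_i).
\end{equation}
Put
\begin{equation}\label{eq:lambda}
\lambda(y,\eta|\zeta)=z\frac{Z(\eta+\delta_y|\zeta)}{Z(\eta|\zeta)}
=z\,\E_{\eta|\zeta}\int p_t(x-y)\,e^{-\beta\sum_i\phi(x-X_i)-\beta\phi*\zeta(x)}\dd x\in(0,z].
\end{equation}
We omit $\zeta$ when it is empty. The function $\lambda(y,\eta)$ is continuous in $y,y_1,\dots,y_N$.

\begin{lemma}\label{lem:rep}
Let $\zeta_R$ consist of the initial positions of the particles that are outside $B_R$ at time $t$.
\begin{enumerate}
\item For every $R$, $\E[\lambda(y,\omega_t^R|\zeta_R)\mid\omega_t]$ is a Papangelou intensity of $\mu_t$.
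\item Let $\eta_L\to\eta$, where the $\eta_L$ are finite and lie in a common $\Omega_M$. If $\lambda(y,\eta_L)$ does not converge for some $y$, then $\eta$ is bad for $\mu_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairs $(x,y)$ of initial and final positions form a point process with Papangelou intensity $zp_t(x-y)e^{-\beta\phi*\omega_0(x)}$. Integrating over $x$ and conditioning on $\omega_t$ gives a Papangelou intensity of $\mu_t$. Now condition also on all pairs with $|y|\ge R$. By the DLR equation in $\R^d\times B_R$, the remaining initial positions have law $\bP_{\omega_t^R|\zeta_R}$. Then (a) follows from \eqref{eq:lambda}.

(b) Choose $M'$ such that $\eta'+\chi\in\Omega_{M'}$ whenever $\chi\in\Omega_{d+1}$ and $\eta'$ arises from some $\eta_L$ by moving points by at most $1$. Suppose that a Papangelou intensity $\tilde\lambda$ is continuous at $(y,\eta)$ on $\R^d\times\Omega_{M'}$. Given $\eps>0$, let $O$ be a relatively open neighbourhood of $(y,\eta)$ on which $|\tilde\lambda-\tilde\lambda(y,\eta)|<\eps$. For large $L$ it contains all $(y',\eta')$ close to $(y,\eta_L)$.

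The law of $\omega_t^R$ is equivalent to a Poisson law. So by (a), for Lebesgue-almost all such $(y',\eta')$ and all large integers $R$,
\[
\E[\tilde\lambda(y',\omega_t)\mid\omega_t^R=\eta']=\E[\lambda(y',\eta'|\zeta_R)\mid\omega_t^R=\eta'],
\]
and both integrands are almost surely at most $z$. Given the pairs that end in $B_R$, the other pairs have Papangelou intensity at most $zp_t(x-y)\mathbf 1_{\{|y|\ge R\}}$. Hence, with conditional probability tending to one, $\zeta_R$ avoids any fixed ball and, as in \eqref{eq:temp}, $(y',\omega_t)\in O$. Letting $R\to\infty$ gives $|\lambda(y',\eta')-\tilde\lambda(y,\eta)|\le\eps$. By continuity the same bound holds for $\lambda(y,\eta_L)$. So this sequence converges, a contradiction.
\end{proof}

The next lemma keeps the particles close to their anchors, at any density.

\begin{lemma}\label{lem:dom}
Let $\eta,\zeta$ be finite with $(\eta+\zeta)(B(x,1))\le M$ for all $x$. Put
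\[
K(y)=\max_{\eta'\le\eta}\log\frac{z}{\lambda(y,\eta'|\zeta)},\qquad K=\sup_yK(y),\qquad D=\sqrt{8t(K+d)}.
\]
Then $K\le C(\beta M+t^{-1}+1)$ with $C=C(d,\phi)$. Under each $\bP_{\eta'|\zeta}$ with $\eta'\le\eta$,
\begin{align}
\E\prod_i(1+g_i(X_i))&\le\prod_i\big(1+e^{K(y_i)}\,p_t*g_i(y_i)\big)&&(g_i\ge0),\label{eq:prod}\\
\bP(|X_i-y_i|\ge a)&\le e^{-a^2/8t}&&(a\ge D),\label{eq:tail}\\
\E\,\#\{i:X_i\in B(x,a)\}&\le CM(a+D)^d&&(a\ge1).\label{eq:count}
\end{align}
\end{lemma}

\begin{proof}
$K$ is finite because $\phi$ is bounded. Since $\phi\ge0$, the density of $(X_i)_{i\in A}$ with respect to independent Gaussians is at most
\[
\frac{Z(\eta'-\sum_{i\in A}\delta_{y_i}|\zeta)}{Z(\eta'|\zeta)}\le\prod_{i\in A}e^{K(y_i)}.
\]
Expanding the product gives \eqref{eq:prod}. A standard Gaussian vector $G$ has $\E e^{|G|^2/4}=2^{d/2}$, so the probability in \eqref{eq:tail} is at most $e^K2^{d/2}e^{-a^2/4t}\le e^{-a^2/8t}$. Summing over the anchors gives \eqref{eq:count}.

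It remains to bound $K$. Let $Y=\phi*(\zeta+\sum_i\delta_{X_i})$. Shift the Gaussian in \eqref{eq:lambda} by a vector $b$ and apply Jensen's inequality:
\begin{equation}\label{eq:jensen}
\log\frac z{\lambda(y,\eta'|\zeta)}\le\frac{|b|^2}{2t}+\beta\,\E\,Y(y+b+\sqrt t\,G).
\end{equation}
Average over $b\in B_\rho$, where $\rho=(1+D)/4$. The first term is at most $1/(16t)+(K+d)/2$. By \eqref{eq:count}, the average of the second is at most $C\beta M(\rho+1+D)^d/\rho^d=5^dC\beta M$. Thus $K\le K/2+C'(\beta M+t^{-1}+1)$.
\end{proof}

\section{Potentials that preserve Gibbsianness}\label{sec:pos}

In this section $F=1-e^{-\beta\phi}$ is positive definite.

\subsection{A Poincar\'e inequality that is uniform in the conditioning}

We write $\E_i$, $\Var_i$ and $\Cov_i$ for conditioning on all coordinates except the $i$-th.

\begin{proposition}\label{prop:gap}
Let $a_1,\dots,a_N$ be arbitrary probability measures on $\R^d$, and let $\bP$ be proportional to $\prod_{i<j}(1-F(x_i-x_j))\prod_ia_i(\mathrm dx_i)$. Then
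\[
\Var f\le e^{\beta\phi(0)}\sum_i\E\Var_if\qquad(f\in L^2(\bP)).
\]
\end{proposition}

\begin{proof}
Write $F(u-v)=\langle\Phi(u),\Phi(v)\rangle$ with $\Phi$ taking values in a real Hilbert space. Let $r_i(\mathrm du)=\prod_{j\ne i}(1-F(u-x_j))\,a_i(\mathrm du)$, and let $R_i$ be its total mass, which does not depend on $x_i$. Let $\nabla_i^ug$ be the increment of $g$ when $x_i$ is replaced by $u$. Define
\[
L_ig=\int\nabla_i^ug\;r_i(\mathrm du)=R_i(\E_ig-g),\qquad V_i=\int\nabla_i^ug\;\Phi(u)\,r_i(\mathrm du),\qquad L=\sum_iL_i .
\]
For $i\ne j$,
\[
\E[L_ig\,L_jg]-\E\langle V_i,V_j\rangle=\int\nabla_i^ug\,\nabla_j^vg\;(1-F(u-v))\,r_i(\mathrm du)\,r_j(\mathrm dv)\,\bP(\mathrm dx).
\]
The measure on the right is invariant under the exchanges $x_i\leftrightarrow u$ and $x_j\leftrightarrow v$. Averaging over them turns $\nabla_i^ug\,\nabla_j^vg$ into $\frac14(\nabla_i^u\nabla_j^vg)^2$, so the right-hand side is nonnegative. As $\|\sum_iV_i\|^2\ge0$, we get
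\[
\E(Lg)^2\ge\sum_i\big(\E(L_ig)^2-\E\|V_i\|^2\big).
\]
Write $\Phi_i=\Phi(x_i)$. Then $V_i/R_i=\Cov_i(g,\Phi_i)-(g-\E_ig)\E_i\Phi_i$, and by Cauchy-Schwarz
\[
R_i^{-2}\,\E_i\|V_i\|^2=\|\Cov_i(g,\Phi_i)\|^2+\|\E_i\Phi_i\|^2\Var_ig\le\E_i\|\Phi_i\|^2\,\Var_ig=F(0)\Var_ig .
\]
Hence $\E(Lg)^2\ge e^{-\beta\phi(0)}\sum_i\E[R_i^2\Var_ig]$.

For fixed $N$, the density of $\bP$ with respect to $\prod_ia_i$ and the rates $R_i$ are bounded above and away from zero. So the self-adjoint operator $L$ is invertible on centred functions. Solve $-Lg=f-\E f$. Then
\[
\Var f=\sum_i\E[R_i\Cov_i(f,g)]\le\Big(\sum_i\E\Var_if\Big)^{1/2}\big(e^{\beta\phi(0)}\Var f\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Quasilocality}

\begin{lemma}\label{lem:loc}
Let $\eta$ be finite, $\eta+\zeta\in\Omega_M$ and $r\ge2|y|$. Then, with $C=C(d,\phi,\beta,t,M)$,
\[
|\lambda(y,\eta|\zeta)-\lambda(y,\eta^r|\zeta^r)|\le Cz\exp(-r^{1/(d+3)}).
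\]
\end{lemma}

\begin{proof}
We may assume that $r$ is large and, by monotone convergence, that $\zeta$ is finite. Add the points outside $B_r$ one at a time, in order of increasing norm. Consider the step that adds $y'$, with $|y'|=R$, and let $\bP$ be the measure \eqref{eq:hidden} before this step. There are then $N\le CR^{d+1}$ anchors, and at most $C\log R$ points in any unit ball. So $K\le C\log R$ in Lemma \ref{lem:dom}.

Let $g\in(0,1]$ be the integral in \eqref{eq:lambda}. Let $g'$ be the same integral at $y'$ if $y'$ is added to $\eta$, and let $g'=e^{-\beta\sum_i\phi(y'-X_i)}$ if it is added to $\zeta$. The step changes $\lambda/z$ by
\begin{equation}\label{eq:step}
\frac{\Cov(g,g')+O(e^{-cR^2})}{\E g'},
\end{equation}
where the error term comes from the direct interaction of the two added particles. By Jensen's inequality and \eqref{eq:count}, $\E g'\ge\exp(-C\log^{d+1}R)$.

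Put $\rho=R^{1/(d+3)}$. Condition on $|X_i-y_i|\le\rho$ for all $i$, and restrict the Gaussian integrals in $g,g'$ to balls of radius $\rho$. By \eqref{eq:tail} this changes the covariance by $O(e^{-c\rho^2})$. The conditioned measure is of the form in Proposition \ref{prop:gap}. It is a Markov field on the graph that joins anchors within distance $2\rho+1$, whose degrees are at most $\Delta=C\rho^d\log R$. The functions $g$ and $g'$ depend on sets of coordinates at graph distance more than $2k$, where $k=\lfloor R/(20\rho)\rfloor$.

We use the standard argument by finite speed of propagation. Run the heat-bath dynamics, with rate one per coordinate and semigroup $P_s$, for the time $s=k/(e^2\Delta)$. The updates at graph distance $k$ or more from the coordinates of $g$ affect its value only if some path of length $k$ is updated in order. This has probability at most $N(\Delta s)^k/k!\le Ne^{-k}$. The same holds for $g'$, and the two sets of nearby updates are independent. Thus $|P_s(gg')-P_sg\,P_sg'|\le CNe^{-k}$. By Proposition \ref{prop:gap},
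\[
|\Cov(P_sg,P_sg')|\le\exp(-2se^{-\beta\phi(0)}).
\]
Since $s\ge c\rho^2/\log R$, the change \eqref{eq:step} is at most $C\exp(-cR^{2/(d+3)}/\log R)$ in absolute value. Summing over the added points proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Lemma \ref{lem:loc}, $\lambda(y,\eta):=\lim_r\lambda(y,\eta^r)$ exists for tempered $\eta$ and satisfies the stated estimate. The function $\lambda(y,\eta^r)$ is continuous at every $(y,\eta)$ with $\eta(\partial B_r)=0$, so $\lambda$ is continuous on $\R^d\times\Omega_M$. It is positive, because $\lambda(y,\eta^r)\ge zr^{-C}$ for large $r$ by Lemma \ref{lem:dom}, and this exceeds the error bound.

Almost surely $\omega_0+\omega_t$ is tempered and $\zeta_R$ eventually avoids any given ball. So Lemma \ref{lem:loc} gives $\lambda(y,\omega_t^R|\zeta_R)\to\lambda(y,\omega_t)$. By Lemma \ref{lem:rep}(a) and bounded convergence, $\lambda$ is a Papangelou intensity of $\mu_t$.
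\end{proof}

\section{Occurrence of shocks}\label{sec:shock}

From now on $\phi$ is as in Theorem \ref{thm:neg}. As in \cite{KRZ}, we parametrize the characteristics of \eqref{eq:HL} by their starting points.

\subsection{Characteristics and competing histories}

Let $n$ be a finite measure with compact support. Put $U=\phi*n$ and $y(x)=x+\nabla U(x)$. The characteristic that starts at $n$ arrives at time $1$ at the image $m$ of $n$ under $y$.

A \emph{history} is a measure $\pi(\mathrm dx,\mathrm d\xi)$ on $\R^d\times\R^d$ with first marginal $n$ and $T(\pi):=\frac12\int|\xi|^2\dd\pi<\infty$. It says that the mass arriving at $y(x)$ started from $x+\xi$. Let $\cP(n)$ be the set of histories, and let $\mathbf 0$ be the one with $\xi=0$. Let $n_\pi$ be the image of $\pi$ under $x+\xi$, and put $U_\pi=\phi*n_\pi$. The cost of $\pi$ is
\[
\frac12\int U_\pi\dd n_\pi+\frac12\int|x+\xi-y(x)|^2\dd\pi .
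\]
It exceeds the cost of $\mathbf 0$ by $\cE(\pi)=T(\pi)+A(\pi)$, where
\begin{align}
A(\pi)&=\frac12\iint\big[\phi(x-x'+\xi-\xi')-\phi(x-x')-\nabla\phi(x-x')\cdot(\xi-\xi')\big]\dd\pi\dd\pi\label{eq:A1}\\
&=\frac12\int(U_\pi-U)\dd(n_\pi-n)+\int\big[U(x+\xi)-U(x)-\nabla U(x)\cdot\xi\big]\dd\pi .\label{eq:A2}
\end{align}
Define
\[
\kappa(n)=\sup_{\pi\ne\mathbf 0}\frac{-A(\pi)}{T(\pi)},\qquad
\kappa_1(n)=\|\nabla^2U\|_\infty+\sup_{\|\xi\|_{L^2(n)}\le1}\iint\xi(x)\cdot\nabla^2\phi(x-x')\,\xi(x')\dd n\dd n .
\]
Both are finite and homogeneous of degree one in $n$. The characteristic is optimal up to time $1/\kappa$, and it has no conjugate point before time $1/\kappa_1$.

From $\phi\ge0$ in \eqref{eq:A1}, and from a Taylor expansion in \eqref{eq:A2}, we get
\begin{equation}\label{eq:Abounds}
A\ge-C(1+T^{1/2}),\qquad A\ge-\kappa_1(n)T-CT^{3/2},
\end{equation}
where $C$ depends on $\phi$ and on a bound for the mass of $n$. For the second bound, note that the first term in \eqref{eq:A2} is half the integral of a mixed difference of $\phi$. This difference equals $-\xi\cdot\nabla^2\phi(x-x')\xi'+O(|\xi||\xi'|(|\xi|+|\xi'|))$.

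\begin{definition}
We call $n$ \emph{critical} if $\kappa_1(n)<\kappa(n)=1$. In that case $\cE\ge0$, and we write $\cM(n)=\{\pi\ne\mathbf 0:\cE(\pi)=0\}$ for the set of competing optimal histories.
\end{definition}

A history $\pi\in\cM(n)$ minimizes the cost on the convex set $\cP(n)$, so it also minimizes the linearized cost. Hence, for all $(x,\xi)\in\supp\pi$,
\begin{equation}\label{eq:EL}
x+\xi\ \text{ minimizes }\ U_\pi+\tfrac12|\cdot-\,y(x)|^2,\qquad\text{and so}\qquad\xi=\nabla U(x)-\nabla U_\pi(x+\xi).
\end{equation}
In particular $\pi$ has compact support.

Below, $n_j\to n$ means weak convergence with supports in a fixed compact set. For histories, $\pi_j\to\pi$ means weak convergence together with $T(\pi_j)\to T(\pi)$.

\begin{lemma}\label{lem:stab}
Let $n$ be critical and let $n_j\to n$.
\begin{enumerate}
\item There is a $c>0$ such that, on $\cP(n_j)$ for large $j$, we have $\cE\ge T/2-1/c$, and $\cE\ge cT$ whenever $T\le c$.
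\item If $\pi_j\in\cP(n_j)$ and $\limsup\cE(\pi_j)\le0$, then a subsequence converges to an element of $\cM(n)\cup\{\mathbf 0\}$.
\item $\cM(n)$ is nonempty and compact, and $\kappa(n_j)\to1$. The measures $n_j/\kappa(n_j)$ are eventually critical, and their competing optimal histories approach $\cM(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\xi_j\|_{L^2(n_j)}\le1$, the vector measures $\xi_jn_j$ have a weak limit point $\xi n$ with $\|\xi\|_{L^2(n)}\le1$. So $\limsup\kappa_1(n_j)\le\kappa_1(n)<1$, and (a) follows from \eqref{eq:Abounds}.

In (b), $T(\pi_j)$ is bounded by (a), so a subsequence has a weak limit $\pi\in\cP(n)$. The integrand in \eqref{eq:A1} grows at most linearly, so $A(\pi_j)\to A(\pi)$. As $T$ is lower semicontinuous and $\cE(\pi)\ge0$, we get $\cE(\pi)=0$ and $T(\pi_j)\to T(\pi)$.

For (c), couple the normalizations of $n_j$ and $n$ optimally. This shows that every $\pi\in\cP(n)$ is a limit of histories in $\cP(n_j)$, so $\liminf\kappa(n_j)\ge1$. Take $\pi_j$ with $-A(\pi_j)/T(\pi_j)\ge\kappa(n_j)-o(1)$. By (a), $T(\pi_j)$ is bounded above and away from zero. By (b), every subsequence has a limit point in $\cM(n)$. This gives all the claims; for the first one take $n_j=n$.
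\end{proof}

\subsection{A shock that precedes the conjugate point}

\begin{proposition}\label{prop:drop}
There is a critical measure $n^\circ$ with $\|\nabla^2\phi*n^\circ\|_\infty\le\frac12$ whose density is smooth and strictly positive on a closed ball $\overline B_R$ and vanishes outside it.
\end{proposition}

\begin{proof}
Let $\kappa_0=\max_k(-|k|^2\hat\phi(k))>0$. If $n$ has density at most $1$, Plancherel's formula gives $\kappa_1(n)\le\|\nabla^2U\|_\infty+\kappa_0$.

Since $\phi$ is radial and $d\ge2$, there are maximizers $k_1,k_2,k_3$ of equal length with $k_1+k_2+k_3=0$. Put $s_j=\sin(k_j\cdot x)$, and for small $\alpha>0$ consider the periodic field
\[
\xi(x)=-\alpha|k_1|^{-2}(k_1s_1+k_2s_2+k_3s_3).
\]
The image of Lebesgue measure under $x+\xi(x)$ has density $1+\alpha\sum_j\cos(k_j\cdot x)+O(\alpha^2)$. Its Fourier coefficient at $k_1$ is the mean of $\exp(-ik_1\cdot x+i\alpha(s_1-\frac12s_2-\frac12s_3))$, which equals
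\[
\frac\alpha2+\frac{\alpha^2}{16}+O(\alpha^3).
\]
The quadratic term comes from the product $s_2s_3$. By symmetry, the coefficients at all six vectors $\pm k_j$ are equal. By Parseval's identity, the other non-constant modes have total squared modulus $O(\alpha^4)$. So, per unit volume, $T=\frac34\alpha^2|k_1|^{-2}$, while the first term of \eqref{eq:A2} is
\[
3\hat\phi(k_1)\Big(\frac{\alpha^2}4+\frac{\alpha^3}{16}\Big)+O(\alpha^4)=-\kappa_0\Big(1+\frac\alpha4+O(\alpha^2)\Big)T .
\]
Fix $\alpha$ such that the last bracket exceeds $1+\alpha/8$.

Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Let $n$ have density $\delta+(1-\delta)\chi(x/R)$ on $\overline B_R$. Then $\|\nabla^2U\|_\infty\le C(\delta+R^{-2})$. Use the history that displaces by $\xi$ on $B_{R/3}$ and by $0$ elsewhere. The second term of \eqref{eq:A2} vanishes, since $U$ is constant on $B_{R/2-1}$. The boundary errors in the first term and in $T$ are $O(R^{d-1})$. For large $R$ and small $\delta>0$ we get $\kappa(n)\ge\kappa_0(1+\alpha/8)>\kappa_1(n)$ and $\|\nabla^2U\|_\infty\le\kappa(n)/2$. Take $n^\circ=n/\kappa(n)$.
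\end{proof}

We call $n^\circ$ the \emph{droplet}. For the rest of this section $U$, $y$ and $m$ refer to $n^\circ$. The map $y$ is a $C^2$ diffeomorphism of $\R^d$, so $m$ has a density that is positive and Lipschitz on its support.

For every $\pi$, the function $U_\pi+\frac12|\cdot-\,y'|^2$ has a unique minimizer for almost every $y'$, because its minimum is semiconcave in $y'$ and hence differentiable almost everywhere. By \eqref{eq:EL}, each $\pi\in\cM(n^\circ)$ is therefore given by a bounded function $\xi(x)$. We fix $\pi^\circ\in\cM(n^\circ)$ with minimal $T$, and denote its function by $\xi^\circ$.

\subsection{The shock is visible from outside}

We use two classical results.
\begin{description}
\item[Theorem of supports] \cite[Theorem 4.3.3]{Ho}. For compactly supported distributions, the convex hull of the support of a convolution is the sum of the convex hulls of the two supports.
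\item[Unique continuation] \cite{AKS62}, \cite[Section 17.2]{Ho}. Let $a$ be a locally Lipschitz field of real positive definite matrices on a connected open set. If $V\in C^2$ satisfies $|\tr(a\nabla^2V)|\le C|\nabla V|$ and vanishes on a nonempty open subset, then $V=0$.
\end{description}

\begin{lemma}\label{lem:vis}
There are $R_1>R$ and a point $x_0$ with $|x_0|>R_1$ such that:
\begin{enumerate}
\item for $y'\in\supp m$, all minimizers of $U_{\pi^\circ}+\frac12|\cdot-\,y'|^2$ lie in $B_{R_1}$;
\item $U_{\pi^\circ}+\frac12|\cdot-\,y(x_0)|^2$ has a unique minimizer $x_0'$, and $x_0'\ne x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi=\pi^\circ$, $V=U_\pi-U$ and $y_\pi(x)=x+\nabla U_\pi(x)$. If $n_\pi=n^\circ$, then \eqref{eq:A2} gives $\cE(\pi)\ge T(\pi)/2>0$, which is false. So we may define $\varrho=\max\{|x|:x\in\supp(n_\pi-n^\circ)\}$. By the theorem of supports,
\begin{equation}\label{eq:suppV}
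\max\{|x|:x\in\supp V\}=\varrho+1 .
\end{equation}

We claim that $\varrho+1>R$. Suppose not, and let $S=\{\varrho<|x|<R\}$. On $S$ we have $n_\pi=n^\circ$, so $S\subset\supp n_\pi$. By \eqref{eq:EL}, each $x\in S$ minimizes $U_\pi+\frac12|\cdot-\,y_\pi(x)|^2$, and $y_\pi(x)\in\supp m$. Thus $I+\nabla^2U_\pi\ge0$ on $S$. As minimizers are unique for almost every anchor, almost every point has at most one preimage in $S$ under $y_\pi$, and $n_\pi(B)=m(y_\pi(B))$ for Borel sets $B\subset S$. In terms of densities, the area formula now gives
\[
m(y_\pi(x))\det(I+\nabla^2U_\pi(x))=n^\circ(x)=m(y(x))\det(I+\nabla^2U(x))\qquad(x\in S).
\]
It follows that $I+\nabla^2U_\pi$ is uniformly positive definite on $S$. Taking logarithms,
\[
|\tr(a\nabla^2V)|\le C|\nabla V|,\qquad a=\int_0^1(I+\nabla^2U+s\nabla^2V)^{-1}\dd s .
\]
This also holds for $|x|\ge R$, where $V=0$. On the connected set $\{|x|>\varrho\}$ the field $a$ is positive definite, and it is $C^1$ because $\phi\in C^3$. By unique continuation $V=0$ on this set, contradicting \eqref{eq:suppV}. The claim follows.

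Suppose that a minimizer $x$ as in (a) has $|x|\ge\varrho+1$. Then $\nabla V(x)=0$, so $y(x)=y'\in\supp m$ and $|x|\le R$, a contradiction. By compactness, (a) holds for some $R_1\in(R,\varrho+1)$. By \eqref{eq:suppV}, the open set $\{|x|>R_1,\ \nabla V(x)\ne0\}$ is nonempty. For almost every $x_0$ in it the minimizer in (b) is unique. It differs from $x_0$ because $y_\pi(x_0)\ne y(x_0)$.
\end{proof}

\subsection{Selecting one competitor}

The set $\cM(n^\circ)$ may be large, for instance by rotation invariance. A small deformation of the droplet singles out $\pi^\circ$.

\begin{lemma}\label{lem:sel}
There are critical measures $n_j\to n^\circ$, supported in $B_{R+o(1)}$, such that every sequence $\pi_j\in\cM(n_j)$ converges to $\pi^\circ$.
\end{lemma}

\begin{proof}
On $L^2(n^\circ;\R^d)$ define $\cH\psi(x)=\int\nabla^2\phi(x-x')(\psi(x)-\psi(x'))\,n^\circ(\mathrm dx')$. Then $I+\cH\ge1-\kappa_1(n^\circ)>0$. Let $\psi=(I+\cH)^{-1}\xi^\circ$. This field is bounded, because $(I+\nabla^2U)\psi=\xi^\circ+\nabla^2\phi*(\psi n^\circ)$.

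Let $n^\tau$ be the image of $n^\circ$ under $x+\tau\psi(x)$. Every history of $n^\tau$ is the image $\pi^\tau$ of some $\pi\in\cP(n^\circ)$ under $(x,\xi)\mapsto(x+\tau\psi(x),\xi)$. Differentiating \eqref{eq:A1} gives $A(\pi^\tau)=A(\pi)-\tau\Gamma(\pi)+O(\tau^2)$, uniformly for bounded $T$, where
\[
\Gamma(\pi)=\int\big[(\nabla U(x)-\nabla U_\pi(x+\xi))\cdot\psi(x)+\xi\cdot\cH\psi(x)\big]\dd\pi .
\]
The functional $\Gamma$ is continuous on $\cP(n^\circ)$, as one sees by approximating $\psi$ in $L^2(n^\circ)$ by continuous fields. For $\pi\in\cM(n^\circ)$, \eqref{eq:EL} gives $\Gamma(\pi)=\langle\xi,(I+\cH)\psi\rangle=\langle\xi,\xi^\circ\rangle$.

Let $\tau\downarrow0$, and let $(\pi_\tau)^\tau$ attain $\kappa(n^\tau)$. By Lemma \ref{lem:stab}, along a subsequence $\pi_\tau\to\pi\in\cM(n^\circ)$. Comparison with $(\pi^\circ)^\tau$ gives
\[
1+\tau\frac{\Gamma(\pi^\circ)}{T(\pi^\circ)}-O(\tau^2)\le\kappa(n^\tau)\le1+\tau\frac{\Gamma(\pi_\tau)}{T(\pi_\tau)}+O(\tau^2).
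\]
In the limit, the function $\xi$ of $\pi$ satisfies $\langle\xi,\xi^\circ\rangle\ge\|\xi\|^2$. So $\|\xi-\xi^\circ\|^2\le\|\xi^\circ\|^2-\|\xi\|^2\le0$, by the choice of $\pi^\circ$. Take $n_j=n^{1/j}/\kappa(n^{1/j})$.
\end{proof}

\section{From a shock to a lattice gas}\label{sec:gas}

We now place copies of the droplet at the sites of a planar lattice. Light chains of atoms carry the choice of history to the neighbouring copies.

\subsection{Transmitting the choice of history}

Write $\phi(x)=f(|x|)$. Arbitrarily close to $1$ there are points where $f'<0$. Between such a point and the next zero of $f'$ there is an $r$ with
\begin{equation}\label{eq:r}
f'(r)<0<f''(r).
\end{equation}
Let $\{p,p'\}=\{x_0,x_0'\}$ with $|p|\ge|p'|$. Put $e_1=p/|p|$, and let $e_2\perp e_1$ be a unit vector. Since $p\ne p'$, we have $|p+e_1-p'|>1$. Fix $r\in(0.9,1)$ satisfying \eqref{eq:r}, $|p+re_1-p'|>1$ and $|p|+r>R_1+1$.

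The minima of $\phi*n^\circ+\frac12|\cdot-\,y'|^2$ and of $U_{\pi^\circ}+\frac12|\cdot-\,y'|^2$, as functions of $y'$, have different gradients at $y(x_0)$, by Lemma \ref{lem:vis}(b). Fix a point $y_*$ where they take different values $Q_0$ and $Q_1$, respectively. Put $\delta_*=|Q_1-Q_0|/4$ and, for any history,
\[
Q(\pi)=\min_x\big(U_\pi(x)+\tfrac12|x-y_*|^2\big).
\]

Four more parameters are chosen, in this order: $\ell$ large, $\delta$ small, $\eps$ small and $\sigma\le\eps$ small. The mass that we add to the droplet will be less than $1$. So every constant that depends only on a bound for the mass is independent of $\ell$.

Write $[i,j]=p+r(ie_1+je_2)$ for $i,j\in\Z$, and let
\[
\cT=\{[i,0]:1\le i\le\ell\}\cup\{[\ell,j]:|j|\le4\ell\}\cup\{[i,\ell]:-2\ell\le i\le4\ell\}.
\]
Joining points at distance $r$ makes $\cT$ a tree, namely a cross with a stem. All other distances in $\cT$ are at least $r\sqrt2>1.27$. We give the root $[1,0]$ depth $1$. The four ends of the cross,
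\[
q_1^+=[4\ell,\ell],\quad q_1^-=[-2\ell,\ell],\quad q_2^+=[\ell,4\ell],\quad q_2^-=[\ell,-4\ell],
\]
are called \emph{tips}. They all have depth $5\ell$. The tree is at distance more than $1$ from $B_{R_1}$ and from $p'$, and only its root is within distance $1$ of $p$.

\begin{lemma}\label{lem:wire}
There are nonzero multiples $\bar u_q$ of $e_1$, one for each tip $q$, and a sequence of critical measures $n\to n^\circ$ with the following properties. Each $n$ consists of a part in $B_{R_1}$ and of atoms of mass $\eps\to0$ at $x_0$ and at the points of $\cT$ other than the tips. Uniformly in $\pi\in\cM(n)$:
\begin{enumerate}
\item $\pi\to\pi^\circ$;
\item for each tip $q$, the function $U_\pi+\frac12|\cdot-\,y(q)|^2$ has a unique minimizer $q+\xi_q$, and $\xi_q=\eps^{5\ell}(\bar u_q+o(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the atoms to the measures of Lemma \ref{lem:sel} and divide by $\kappa$. If the masses tend to zero fast enough, Lemma \ref{lem:stab} gives criticality and (a). In particular $U_\pi\to U_{\pi^\circ}$ uniformly. By \eqref{eq:EL} and Lemma \ref{lem:vis}, $\pi$ eventually keeps the droplet inside $B_{R_1}$, and it moves the atom at $x_0$ to within $o(1)$ of $x_0'$.

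Near a point $q\in\cT$, the potentials $U$ and $U_\pi$ are therefore $O(\eps)$ in $C^2$. Since $U_\pi\ge0$, every minimizer of $U_\pi+\frac12|\cdot-\,y(q)|^2$ lies within $O(\sqrt\eps)$ of $q$. The function is strictly convex there, so the minimizer $q+\xi_q$ is unique. The equation $\xi_q=\nabla U(q)-\nabla U_\pi(q+\xi_q)$ reads
\[
\xi_q=\eps\sum_{q'}\big(\nabla^2\phi(q-q')+o(1)\big)(\xi_{q'}-\xi_q)+\mathbf 1_{\{q=[1,0]\}}\,\eps\big(\pm f'(r)e_1+o(1)\big).
\]
Here $q'$ runs over the neighbours of $q$ that are not tips, and the sign depends on whether $p=x_0$.

Solve this linear system by its Neumann series. At depth $j$ the first nonzero term has order $\eps^j$. Its coefficient converges to the product of the matrices $\nabla^2\phi(q-q')$ along the path from the root, applied to $\pm f'(r)e_1$. Each of these matrices has $e_1$ as an eigenvector, with nonzero eigenvalue $f''(r)$ or $f'(r)/r$.
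\end{proof}

\subsection{A repulsive coupling between neighbours}

By \eqref{eq:r}, $e_1\cdot\nabla^2\phi(b)e_1$ has opposite signs at $b=re_1$ and $b=re_2$. So for $i=1,2$ we can choose $b_i\in\{re_1,re_2\}$ such that
\[
J_i:=-\bar u_{q_i^+}\cdot\nabla^2\phi(b_i)\,\bar u_{q_i^-}>0 .
\]
To the \emph{site} $v\in\Z^2$ we assign a copy of the whole structure, translated by $\sum_iv_i(q_i^+-q_i^-+b_i)$. Each tip $q$ then \emph{faces} a tip $q'$ of a neighbouring site, at the relative position $b_q=\pm b_i$. All other distances between different copies are at least $r\sqrt2$.

Fix a measure $n$ far along the sequence of Lemma \ref{lem:wire}, and put $s=\eps^{5\ell}$ and $u_q=s\bar u_q$. We may assume that
\begin{equation}\label{eq:fixn}
|Q(\mathbf 0)-Q_0|<\delta_*,\qquad|Q(\pi)-Q_1|<\delta_*,\qquad|\xi_q-u_q|<\delta s\qquad(\pi\in\cM(n)).
\end{equation}
Now we give the tips a mass. Let $n_\sigma=\gamma n+\sigma\sum_q\delta_q$, where $\gamma$ is close to $1$. For $\pi\in\cP(n_\sigma)$ let $\nu_q$ be the law of the displacement of the tip $q$. Define
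\begin{align*}
w_q(\xi)&=\phi(b_q-\xi)-\phi(b_q)+\nabla\phi(b_q)\cdot\xi,\\
c_q(\xi,\xi')&=\phi(b_q-\xi+\xi')-\phi(b_q-\xi)-\phi(b_q+\xi')+\phi(b_q),\\
g_q(\xi)&=\psi_q\cdot\xi-w_q(\xi),\qquad\psi_q=w_q(u_q)u_q/|u_q|^2 .
\end{align*}
The energy of a site, of a bond, and of a bond to an absent site $\emptyset$ will be
\begin{gather*}
\cE_\sigma(\pi)=\cE(\pi)+\sigma^2\sum_q\int w_q\dd\nu_q,\\
I_q(\pi,\pi')=\sigma^2\iint c_q\dd\nu_q\dd\nu'_{q'},\qquad I_q(\pi,\emptyset)=\sigma^2\int g_q\dd\nu_q .
\end{gather*}

\begin{definition}
A history $\pi\in\cP(n_\sigma)$ is \emph{vacant} if $|Q(\pi)-Q_0|<\delta_*$ and $\int|\xi|^2\dd\nu_q<\delta^2s^2$ for all tips $q$. It is \emph{occupied} if $|Q(\pi)-Q_1|<\delta_*$ and $\int|\xi-u_q|^2\dd\nu_q<\delta^2s^2$ for all tips $q$. Otherwise it is \emph{defective}. An absent site counts as vacant.
\end{definition}

\begin{proposition}\label{prop:gas}
Let $h=\frac14\sigma^2s^2\min(J_1,J_2)$. The parameters, including $\gamma$, can be chosen such that:
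\begin{enumerate}
\item $\cE_\sigma\ge T/3-C$; the minimum of $\cE_\sigma$ equals $-h$ and is attained at an occupied $\pi^*$; and $\cE_\sigma\ge0$ on vacant histories;
\item if $\pi$ is defective, then $\cE_\sigma(\pi)\ge200h+2\sum_q\sup_{\pi'}|I_q(\pi,\pi')|$, where $\pi'=\emptyset$ is allowed;
\item $I_q(\pi,\pi')\ge3.5h$ if both are occupied, and $|I_q(\pi,\pi')|\le h/2000$ if one is vacant and neither is defective.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (c). The function $c_q$ vanishes when $\xi=0$ or $\xi'=0$, and its mixed derivative is bounded. So replacing $\nu_q$ and $\nu'_{q'}$ by the point masses to which they are close changes $I_q$ by at most $C\delta s^2\sigma^2$. Here $C$ depends only on $\phi$ and the $\bar u_q$. Moreover $c_q(u_q,u_{q'})=s^2J_i+O(s^3)$. For an absent neighbour use $g_q(0)=g_q(u_q)=0$ and $|\nabla g_q(\xi)|\le C(s+|\xi|)$. Thus (c) holds for small $\delta$ and $\eps$, whatever $\sigma$ and $\gamma$ are.

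Next we choose $\gamma$. We have $|\cE_\sigma-\cE|\le C\sigma T$. With \eqref{eq:Abounds} this gives the lower bound in (a). So the minimum is attained, and it is continuous in $\gamma$. For fixed $\gamma$, Lemma \ref{lem:stab} gives $\kappa(n_\sigma)\to\gamma$ as $\sigma\to0$. If $\gamma<1$, the minimum is therefore $0$ for small $\sigma$. If $\gamma>1$, it is at most $\gamma(1-\gamma)T(\pi)+o(1)$ for any $\pi\in\cM(n)$. Hence there is a choice $\gamma=\gamma(\sigma)\to1$ for which the minimum equals $-h$.

Consider the dependence of $\cE_\sigma$ on the tips. Let $U'_\pi$ be the potential of the displaced mass other than the tips, and let $y_q=q+\nabla\phi*n_\sigma(q)-\sigma\nabla\phi(b_q)$. Put
\[
G_q(\xi)=U'_\pi(q+\xi)+\tfrac12|q+\xi-y_q|^2 .
\]
Then $\cE_\sigma(\pi)$ is the sum of $\sigma\sum_q\int G_q\dd\nu_q$, of terms that do not involve the $\nu_q$, and of terms bounded by $C\sigma^2$. Move each tip to a minimizer of $G_q$ and use $\cE_\sigma\ge-h$. This gives
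\begin{equation}\label{eq:tips}
\sigma\sum_q\int(G_q-\min G_q)\dd\nu_q\le\cE_\sigma(\pi)+C\sigma^2 .
\end{equation}

Now let $\sigma\to0$ and take histories $\pi_\sigma$ with $\cE_\sigma(\pi_\sigma)\le C'\sigma^2$, for any fixed $C'$. By Lemma \ref{lem:stab}(b), a subsequence converges to some $\pi\in\cM(n)\cup\{\mathbf 0\}$. By \eqref{eq:tips} and the quadratic growth of $G_q$, the displacement of $q$ converges in mean square to the unique minimizer of the limit of $G_q$. This minimizer is $\xi_q$ if $\pi\in\cM(n)$, and $0$ if $\pi=\mathbf 0$. By \eqref{eq:fixn}, $\pi_\sigma$ is eventually occupied in the first case and vacant in the second. In the second case $\cE_\sigma(\pi_\sigma)\ge0$ eventually, by Lemma \ref{lem:stab}(a).

This proves (a). It also shows that $\cE_\sigma/\sigma^2\to\infty$ uniformly on defective histories. For these, $|c_q|\le C$, $|g_q(\xi)|\le C|\xi|$ and \eqref{eq:tips} give $|I_q|\le C\sigma^2+C\sigma\cE_\sigma(\pi)$. So (b) holds for small $\sigma$.
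\end{proof}

\section{Proof of Theorem \ref{thm:neg}}\label{sec:proof}

All parameters of Section \ref{sec:gas} are now fixed. Put $\theta=\beta t$ and $\Lambda=1/(\beta t^2)$. In this section $o(1)$ refers to $t\to0$, uniformly in $\beta\le\beta_1$ and in the volume.

\subsection{The configuration and its Hamiltonian}

Split $n_\sigma$ into $N$ measures $n_i$ of mass $\theta(1+o(1))$, each carried by the droplet or by a single atom. Do this in such a way that there are distinct points $x_i$, within $o(1)$ of $\supp n_i$, with $\sum_i\int|x-x_i|^2\dd n_i=o(1)$. Note that $N=O(t\Lambda)$. Repeat these points at every site.

Let $U^{\rm per}$ be the potential of the periodic array of copies of $n_\sigma$. We define
\[
\eta=\sum_i\delta_{y_i},\qquad y_i=x_i+\nabla U^{\rm per}(x_i).
\]
As $\|\nabla^2U^{\rm per}\|_\infty<1$, these points are distinct. A unit ball contains at most $C_0/\theta$ of them, with $C_0$ independent of $\ell$.

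Let $\mathbb V_L=\{v\in\Z^2:|v|_1\le L\}$. Let $\eta_L$ consist of the anchors of the sites in $\mathbb V_L$, with one change. If a tip $q$ faces an absent site, we translate its anchors by $\sigma(\nabla\phi(b_q)-\psi_q)$. Then $\eta_L\to\eta$. We will show that $\lambda(y_*,\eta_L)$ oscillates with the parity of $L$.

Write $X_i=x_i+\xi_i$. The measure $\bP=\bP_{\eta_L}$ has density proportional to $e^{-\Lambda H}$, where
\[
H=\theta^2\sum_{i<j}\phi(X_i-X_j)+\frac\theta2\sum_i|X_i-y_i|^2 .
\]
Let $H_1\ge0$ be the contribution of the pairs that belong to different sites and not to two facing tips. For a pair in facing tips, write $\phi(X_i-X_j)$ as its mixed difference at $(x_i,x_j)$, plus $\phi(X_i-x_j)+\phi(x_i-X_j)$, plus a constant. This gives
\[
H=\text{const}+H_0+H_1,\qquad H_0=\sum_{v\in\mathbb V_L}E_v+\sum_eI_e ,
\]
where $e$ runs over the edges of $\Z^2$ that meet $\mathbb V_L$. Here $E_v$ is the same function of the displacements at every site. For an edge inside $\mathbb V_L$, $I_e$ collects the mixed differences. For an edge leaving $\mathbb V_L$, it accounts for the missing tip and for the translated anchors. We normalize $E_v$, and $I_e$ for $e\ni v$, to vanish when $v$ is \emph{at rest}, that is, when all its displacements are zero.

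To a site $v$ we associate the history $\pi_v=\sum_in_i\otimes\delta_{\xi_i}$ and the number $T_v=\frac\theta2\sum_i|\xi_i|^2$. We call $v$ vacant, occupied or defective if $\pi_v$ is. By construction, $E_v$ and $I_e$ differ from $\cE_\sigma(\pi_v)$ and the corresponding $I_q$ by $o(1)(1+T_v)$. By sampling from $\pi^*$ we can choose displacements $\xi^*=(\xi_i^*)$ whose history converges to $\pi^*$. For small $t$, Proposition \ref{prop:gas} yields the following.
\begin{enumerate}[label=(E\arabic*)]
\item $E_v\ge-1.1h$ always, and $E_v\ge-0.01h$ if $v$ is vacant. A site at rest is vacant. A site with displacements $\xi^*$ is occupied and has $E_v\le-0.9h$.
\item $E_v-\sum_{e\ni v}|I_e|$ is always at least $T_v/8-C$. It is at least $100h$ if $v$ is defective.
\item $I_e\ge3h$ if both ends of $e$ are occupied, and $|I_e|\le0.001h$ if one end is vacant and neither is defective.
\end{enumerate}

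\subsection{Long excursions}

The term $H_1$ is caused by particles that are far from their anchors. Let $d_i\ge1.2$ be the distance from $x_i$ to the points $x_j$ of the other sites of the infinite array. If $i$ belongs to a tip, we leave out the facing tip.

Call $i$ \emph{central} if $x_i$ is within $\ell/4$ of the centre of its droplet. Then $d_i\ge\ell$. If $i$ is not central, the anchors within distance $\ell/6$ of $y_i$ have total mass $O(\ell\eps)$, each anchor counting for $\theta$. For $\ell$ large and $\eps$ small it follows that
\begin{equation}\label{eq:small}
|y_i-x_i|\le d_i/24,\qquad|\xi_i^*|\le d_i/24 .
\end{equation}
Indeed, $\pi^*$ satisfies the analogue of \eqref{eq:EL}, with the potential of the facing tip added for the tips. So both quantities are bounded by a constant independent of $\ell$. This suffices for central particles. It also shows that the others feel no droplet, so that for them both quantities are $O(\ell\eps)$.

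\begin{lemma}\label{lem:exc}
Let $\Gamma\subset\Z^2$ be finite and nonempty, and let $v_i$ be the site of particle $i$. Put
\[
D_i=\max\{d_i,\dist(v_i,\Gamma)-10\},\qquad\Sigma_\Gamma=\theta\sum_i|\xi_i|^2\,\mathbf 1_{\{|\xi_i|\ge D_i/12\}},
\]
where $\dist$ is the graph distance. Then $\E\exp(\Lambda\Sigma_\Gamma/32)\le e^{CN|\Gamma|}$ for small $t$.
\end{lemma}

\begin{proof}
We first show that $tK(y_i)\le10^{-4}d_i^2$. By Lemma \ref{lem:dom} with $M=O(1/\theta)$, the numbers $tK$ and $D$ are bounded independently of $\ell$. This settles the case of central $i$. For the other particles use \eqref{eq:jensen} with $b=0$. The anchors within distance $\ell/6$ contribute $O(\ell\eps)$ to $tK(y_i)$. By \eqref{eq:tail}, an anchor at distance $a\ge\ell/6$ contributes at most $C\theta e^{-a^2/72t}$, and these terms sum to $o(1)$.

By \eqref{eq:small}, $|\xi_i|\ge D_i/12$ implies $|X_i-y_i|\ge|\xi_i|/2\ge D_i/24$. Apply \eqref{eq:prod} with
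\[
g_i(x)=e^{|x-y_i|^2/8t}\,\mathbf 1_{\{|x-y_i|\ge D_i/24\}}.
\]
We have $p_t*g_i(y_i)\le2^{d/2}e^{-D_i^2/4608t}$. So the logarithm of the expectation is at most $\sum_i2^{d/2}\exp(-10^{-4}D_i^2/t)\le CN|\Gamma|$.
\end{proof}

\subsection{The contour argument}

Call a site $v$ \emph{black} if $|v|_1\equiv L\pmod 2$, and \emph{white} otherwise. All neighbours of a white site of $\mathbb V_L$ lie in $\mathbb V_L$.

\begin{proposition}\label{prop:peierls}
There is a $c>0$ such that the following holds for small $t$ and all $L\ge1$. With probability at least $1-e^{-c\Lambda}$, the site $0$ is occupied if $L$ is even and vacant if $L$ is odd.
\end{proposition}

\begin{proof}
\underline{Step 1: contours.} Suppose that the event fails. Form the set consisting of $0$, the non-vacant white sites, and the neighbours of the latter. Let $W$ be the component of $0$ in this set, with its holes filled. Then $0\in W\subset\mathbb V_L$, and both $W$ and $\Z^2\setminus W$ are connected.

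Let $\Gamma$ be the set of sites of $W$ with a neighbour outside $W$. All sites of $\Gamma$ are black. Moreover the following event $\mathcal A_W$ occurs:
\begin{itemize}
\item the sites outside $W$ that are adjacent to $W$ are vacant;
\item every occupied site of $\Gamma$ has a non-vacant neighbour.
\end{itemize}
Let $k$ be the number of edges leaving $W$. There are at most $k3^k$ sets $W$ with a given $k$. So it suffices to prove $\bP(\mathcal A_W)\le e^{-c\Lambda k}$.

\underline{Step 2: lowering $H_0$.} Choose a unit vector $\mathbf e$ of $\Z^2$ such that $W_0=\{v\in W:v-\mathbf e\notin W\}$ has at least $k/4$ elements. Note that $W_0\subset\Gamma$. We transform $\xi\in\mathcal A_W$ in four stages.
\begin{enumerate}[label=(\roman*)]
\item Put at rest the defective sites of $W$ within distance $1$ of $\Gamma$. By (E2), each of them lowers $H_0$ by at least $100h$.
\item Put at rest the other sites of $\Gamma$. They are pairwise non-adjacent, and none has a defective neighbour now. By (E1) and (E3), a vacant one raises $H_0$ by at most $0.014h$, and an occupied one with an occupied neighbour lowers it. Any other occupied one raises $H_0$ by at most $1.2h$ and is adjacent to a site treated in (i), which pays for it.
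\item Give each $v\in W\setminus W_0$ the displacements of $v-\mathbf e$, and leave $W_0$ at rest. As $\Gamma$ was at rest, the sum of the terms inside $W$ does not change. Each edge leaving $W$ now joins a non-defective site to a vacant one. So $H_0$ rises by at most $0.001hk$.
\item Give each $v\in W_0$ the displacements $\xi^*$. If $w\in W$ is a neighbour of $v$, then $w$ is white, so $w-\mathbf e\in W$. As $w-\mathbf e$ is adjacent to $v-\mathbf e\notin W$, it lies in $\Gamma$. Hence $w$ is at rest after (iii). The other neighbours of $v$ are vacant. So each $v$ lowers $H_0$ by at least $0.896h$.
\end{enumerate}
Altogether $H_0$ drops by at least $hk/5$.

Let $S$ be the set of sites treated in (i) and (ii). Then $|S|\le5k$, and there are at most $2^{5k}$ choices for $S$. Given $S$, the transformation forgets the displacements on $S$ and relabels the others. It fills $|S|$ \emph{fresh} sites, all within distance $2$ of $\Gamma$, with $0$ or $\xi^*$.

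Let $\xi'$ be any configuration obtained from the result by changing each fresh displacement by at most $t$. This changes $H_0$ by $o(1)k$. By (E2), the drop of $H_0$ is also at least $\sum_{v\in S}T_v/8-Ck$. A convex combination of the two bounds gives, for some $c'>0$,
\begin{equation}\label{eq:drop}
H_0(\xi)-H_0(\xi')\ge\frac{hk}6+c'\sum_{v\in S}T_v(\xi).
\end{equation}

\underline{Step 3: the change of $H_1$.} A pair whose members are both outside $W$, or are both shifted and not fresh, contributes the same amount to $H_1(\xi')$ as to $H_1(\xi)$. Consider any other pair that contributes to $H_1(\xi')$, and let $a\ge1.2$ be the distance between its new reference points. The lengths of the two displacements add up to at least $a-1\ge a/6$. So one member, say $i$, has $|\xi_i|\ge a/12\ge d_i/12$.

By \eqref{eq:small}, this particle is not fresh. Its partner is fresh or lies on the other side of the boundary of $W$, so $a\ge D_i$. As the array is two-dimensional, at most $C|\xi_i|^2/\theta$ reference points lie within distance $12|\xi_i|$ of that of $i$. Since all terms of $H_1(\xi)$ are nonnegative,
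\begin{equation}\label{eq:H1}
H_1(\xi')\le H_1(\xi)+C_1\Sigma_\Gamma(\xi).
\end{equation}
By Lemma \ref{lem:exc} and $N=o(\Lambda)$, the event $\{C_1\Sigma_\Gamma\ge hk/12\}$ has probability at most $e^{-c\Lambda k}$.

\underline{Step 4: integration.} On the rest of $\mathcal A_W$, \eqref{eq:drop} and \eqref{eq:H1} give
\[
e^{-\Lambda H(\xi)}\le e^{-\Lambda hk/12}\,e^{-\Lambda H(\xi')}\prod_{v\in S}e^{-c'\Lambda T_v(\xi)} .
\]
Fix $S$. Average over the admissible fresh displacements, which have volume $|B_t|^{N|S|}\ge e^{-o(1)\Lambda k}$. Then integrate over the forgotten displacements, which gives a factor $(2\pi t/c')^{Nd|S|/2}\le1$. The remaining integral of $e^{-\Lambda H(\xi')}$ is at most the partition function. So this part of $\mathcal A_W$ has probability at most $2^{5k}e^{-\Lambda k(h/12-o(1))}$.
\end{proof}

\subsection{Detecting the phase}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
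By \eqref{eq:lambda}, $\lambda(y_*,\eta_L)=z\,\E g$, where
\[
g=(2\pi t)^{-d/2}\int\exp\Big(-\frac1t\Big[\theta\sum_i\phi(x-X_i)+\frac12|x-y_*|^2\Big]\Big)\dd x\le1 .
\]
The particles of the site $0$ contribute $U_{\pi_0}(x)+o(1)$ to the bracket, uniformly in $x$. The function $U_{\pi_0}$ is nonnegative, and it is bounded and Lipschitz with constants that depend only on the mass. Dropping the other particles gives $t\log g\le-Q(\pi_0)+o(1)$.

The minimum that defines $Q(\pi_0)$ is attained at a distance from $y_*$ that is bounded independently of $\ell$. By \eqref{eq:tail}, the particles of the other sites that come within $\ell/2$ of $y_*$ have expected total mass $o(1)$. Restrict the integral to a ball of radius $\sqrt t$ around a minimizer. This shows that $t\log g\ge-Q(\pi_0)-o(1)$ with probability $1-o(1)$.

Since $t\Lambda\to\infty$, the exceptional event in Proposition \ref{prop:peierls} makes a negligible contribution to $\E g$. We conclude that, uniformly in $L$,
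\[
\Big|\,t\log\frac z{\lambda(y_*,\eta_L)}-Q_1\Big|\le\delta_*+o(1)\quad(L\text{ even}),\qquad
\Big|\,t\log\frac z{\lambda(y_*,\eta_L)}-Q_0\Big|\le\delta_*+o(1)\quad(L\text{ odd}).
\]
As $|Q_1-Q_0|=4\delta_*$, there is a $t_0>0$ such that $\lambda(y_*,\eta_L)$ does not converge for any $t\le t_0$ and $\beta\le\beta_1$. By Lemma \ref{lem:rep}(b), $\eta$ is bad for $\mu_t$. The construction involves neither $z$ nor $\mu$.
\end{proof}

\end{document}
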